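\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\Tad}{\mathbf T_{\mathrm{ad}}}
\newcommand{\hT}{\widehat T}
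\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Squares of conjugacy classes in cosets]{Squares of conjugacy classes in cosets of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a non-abelian finite simple group and $\alpha$ an automorphism of $S$. Parker and Saunders conjectured that the coset $\alpha S$ contains an $S$-class $C$ with $C^2=\alpha^2S$; for $\alpha=1$ this is Thompson's Conjecture. We prove their conjecture for all but finitely many $S$. We also prove that every element of a finite group is a commutator, provided that its composition factors are non-abelian and sufficiently large.
\end{abstract}

\maketitle

\section{Introduction}

How much of a finite group can be covered by the product of two conjugacy classes is an old question, and one on which there has been rapid progress \cite{Bertram,Lev,EG,Gow,LOST,LT1,LT2,Nielsen,LWZ}. Let $S$ be a non-abelian finite simple group, identified with $\Inn(S)$. If $x\in\Aut(S)$ and $C=x^S$, then
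$$
  C^2=\{ab\mid a,b\in C\}\subseteq x^2S,
$$
and we are interested in when equality can be attained.

Thompson's Conjecture says that equality holds for some $x\in S$. Ellers and Gordeev \cite{EG} proved this for groups of Lie type over fields with more than $8$ elements. Larsen and Tiep \cite{LT1,LT2} proved it for all sufficiently large $S$ by means of deep character estimates. A recent preprint of Liao, Wang and Zhang \cite{LWZ}, which draws on work of Nielsen \cite{Nielsen} and on machine computation, treats the remaining groups.

Inductive arguments about arbitrary finite groups lead to the cosets of $S$ in $\Aut(S)$, and not just to $S$. In their study of the expansion of normal subsets, Parker and Saunders conjectured that \emph{every} such coset contains an element for which equality holds \cite[Conjecture 1.7]{PS}. They verified this for the alternating groups, for the groups in the ATLAS, and for certain coprime automorphisms of groups of rank one \cite[Lemma 1.8 and Proposition 3.5]{PS}. Our main theorem establishes their conjecture for all but finitely many simple groups.

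\begin{introthm}\label{A}
There is a constant $n_0$ with the following property. If $S$ is a non-abelian finite simple group of order greater than $n_0$ and $\alpha\in\Aut(S)$, then there exists $x\in\alpha S$ such that $(x^S)^2=\alpha^2S$.
\end{introthm}

When $\alpha^2\notin S$, Theorem~\ref{A} is the case $y=x$ of the next result. When $\alpha^2\in S$, the element $x$ must in addition be conjugate to its inverse, and this turns out to be a serious constraint.

\begin{introthm}\label{B}
The constant $n_0$ can be chosen so that, for $S$ and $\alpha$ as in Theorem~\ref{A}, there exists $x\in\alpha S$ such that
$$
  x^Sy^S\supseteq xyS\setminus\{1\}
$$
whenever $y$ is conjugate in $\Aut(S)$ to $x$ or to $x^{-1}$.
\end{introthm}

Both conclusions hold for every classical group of rank at least $130$, whatever the field. We have not computed $n_0$, and we do not settle the conjecture for the finitely many groups that our arguments leave out. We do not assume any case of Thompson's Conjecture for groups of Lie type. In fact, for $\alpha=1$ our argument is a proof of the Larsen--Tiep theorem which needs neither complex characters nor a computer.

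We give two corollaries. Ore's Conjecture, proved by Liebeck, O'Brien, Shalev and Tiep \cite{LOST}, states that every element of $S$ is a commutator. Its coset form is as follows.

\begin{Cor}\label{Ore}
Suppose that $S$ is a non-abelian finite simple group of order greater than $n_0$ and $\alpha,\beta\in\Aut(S)$. Then every element of $[\alpha,\beta]S$ is equal to $[a,b]$ for some $a\in\alpha S$ and $b\in\beta S$.
\end{Cor}

Unlike Ore's Conjecture itself, this statement passes to extensions. Nikolov \cite{Nikolov} showed that finite groups without abelian composition factors have bounded commutator width. If the composition factors are large, the width is one.

\begin{Cor}\label{anabelian}
Suppose that every composition factor of the finite group $G$ is non-abelian of order greater than $n_0$. Then every element of $G$ is a commutator.
\end{Cor}

Here is an outline of the paper. After the preliminaries in Section~\ref{sec:prel}, we prove in Section~\ref{sec:semi} a covering theorem for two classes of semilinear maps which is valid over every finite field. For linear maps, theorems of this kind are due to Lev \cite{Lev}, B\"unger and Nielsen \cite{BN} and Nielsen \cite{Nielsen}. Our proof combines counting modulo the characteristic, in the spirit of Gow \cite{Gow}, with the idea behind Steinberg's cross-section \cite{Steinberg}. The little character theory that we need is in Section~\ref{sec:chars}.

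Section~\ref{sec:gauss} extends the Gauss decomposition with prescribed semisimple part, proved in \cite{EG,CEG} for inner and diagonal automorphisms, to arbitrary automorphisms and arbitrary parabolic subgroups. Following the strategy of Ellers and Gordeev, this reduces a covering problem in $S$ to one in a Levi subgroup. In Section~\ref{sec:real} we show that, in all types, the obstruction to finding real elements in a coset of order two can be confined to a product of commuting subgroups $\SL_2$.

The required elements are constructed in Section~\ref{sec:bounded} for bounded rank and in Section~\ref{sec:large} for large rank. Section~\ref{sec:proof} assembles the proofs of the results stated above.

\subsection{Examples}

Over a large field, a split regular element of $S$ can be used to prove Thompson's Conjecture. The following examples show two ways in which this fails in outer cosets, however large the field may be.

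\begin{Ex}
Let $S$ be an untwisted group over $\GF(2^f)$, let $T$ be its standard split torus and let $\alpha$ be the field automorphism given by squaring. Every element of $T\alpha$ is $T$-conjugate to $\alpha$, and so centralizes non-trivial unipotent elements.
\end{Ex}

\begin{Ex}
Let $S=\PSL_2(q^2)$ with $q\equiv1\pmod 4$, and consider the coset induced by the semilinear maps $x$ with field automorphism of order $2$ and non-square determinant $\delta$. If $x$ is $\SL_2(q^2)$-conjugate to $\lambda x^{-1}$, then $\lambda^2=\delta^{q+1}$. Hence $\lambda^{q+1}=-\delta^{q+1}$, and comparing squares gives $\Tr(x^2)=0$. By Lemma~\ref{special} below, the coset has exactly one real $S$-class. As $x^2$ has no eigenvalue in $\GF(q)$, the elements of this class normalize no Borel subgroup.
\end{Ex}

\subsection{Notation}

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and we let maps act on the left of vectors. An element of $\Aut(S)$ is \emph{real} if it is $S$-conjugate to its inverse. Our reference for groups of Lie type and their automorphisms is \cite[Chapter 2]{GLS}. The \emph{rank} of such a group is that of the ambient algebraic group, and Dynkin diagrams carry the Bourbaki labelling. We use the classification of the finite simple groups.

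\section{Preliminary lemmas on semilinear maps}\label{sec:prel}

Let $M$ be a central product of specified subgroups, called its \emph{factors}, and let $x,y$ be elements of an overgroup which normalize $M$. Unless we say otherwise, $M$ is its own only factor. We say that $(x,y)$ \emph{covers} $M$ if $x^My^M$ contains every element of $xyM$ which centralizes no factor of $M$. Since
$$
  x^ay^b=xy\,[x,a]^y[y,b],
$$
this depends only on the automorphisms of $M$ induced by $x$ and $y$. It passes to quotients by invariant central subgroups, and to central products of invariant subgroups each of which is covered.

\begin{Lem}\label{fpf}
If $x$ normalizes a finite group $Q$ and $C_Q(x)=1$, then $x^Q=xQ=Qx$.
\end{Lem}

\begin{proof}
We have $x^Q\subseteq xQ$ and $\abs{x^Q}=\abs Q$.
\end{proof}

Suppose that $\sigma$ is an automorphism of order $m$ of a finite product $R$ of finite fields, and that $R$ is free of rank $m$ over the fixed ring $R_0$. Then the norm $\Nm\colon R^\times\to R_0^\times$ is surjective, and its kernel consists of the elements $c^\sigma/c$ (Hilbert's Theorem 90). Both facts reduce at once to the case of a field.

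Until the end of Section~\ref{sec:semi}, $V$ is a vector space of dimension $n$ over a finite field $E$ of characteristic $p$, and semilinear maps are bijective. Determinants are taken with respect to a fixed basis, and a \emph{scalar} map is a linear one. A $\sigma$-semilinear map $x$, with $\sigma$ of order $m$, is \emph{separable} if the linear map $x^m$ has $n$ distinct eigenvalues. This property is inherited by conjugates, inverses, duals and restrictions to invariant subspaces. A vector $v$ is \emph{cyclic} for $x$ if it lies in no proper invariant subspace or, equivalently, if
$$
  \Delta_x(v)=\det(v,xv,\dots,x^{n-1}v)\ne0.
$$

\begin{Lem}\label{cyclic}
If $x$ is separable, then the number of cyclic vectors for $x$ is prime to $p$, and $\Delta_x$ takes every value in $E^\times$.
\end{Lem}

\begin{proof}
Let $E_0$ be the fixed field of $\sigma$. On any $x$-invariant subspace, the characteristic polynomial of $x^m$ has coefficients in $E_0$. Hence the invariant subspaces are the sums of the spaces $V_i=\ker f_i(x^m)$, where the $f_i$ are the irreducible factors over $E_0$ of the characteristic polynomial on $V$. So there are $\prod_i(\abs{V_i}-1)$ cyclic vectors.

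Let $\abs E=p^f$. Each function $\Delta_x^{p^i}$ is given by a polynomial over $E$ of degree $n$ in the $nf$ coordinates of $v$ over $\GF(p)$. Writing $j$ in base $p$, we see that for $0\le j<p^f-1$ the function $\Delta_x^j$ is given by a polynomial of degree less than $nf(p-1)$. As in the Chevalley--Warning Theorem, it sums to zero over $V$. Thus, for $\delta\in E^\times$, the number of solutions of $\Delta_x(v)=\delta$, read modulo $p$, is
$$
  \sum_v\bigl(1-(\Delta_x(v)-\delta)^{p^f-1}\bigr)=-\sum_v\Delta_x(v)^{p^f-1}.
$$
This is non-zero by the first paragraph.
\end{proof}

\begin{Lem}\label{flags}
Let $x$ be separable, and let $\mathcal F$ and $\mathcal F'$ be complete flags with no common member other than $0$ and $V$. Then some $\SL(V)$-conjugate of $x$ maps $\mathcal F$ to $\mathcal F'$.
\end{Lem}

\begin{proof}
For a permutation $w$, let $\nu(w)$ be the number of flags $\mathcal E$ such that $(\mathcal E,x\mathcal E)$ has relative position $w$. The relative position of $(\mathcal F,\mathcal F')$ involves every simple reflection, and $\SL(V)$ is transitive on the pairs of flags in a given position. So it suffices to show that $\nu(w)\ne0$ whenever $w$ involves every simple reflection.

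Modulo $p$, $\nu(w)$ is the trace of $x^{-1}T_w$ on the permutation module on flags over $\overline{\GF(p)}$, where $T_w$ is the usual Hecke operator. Here $T_s^2=-T_s$ for each simple reflection $s$, so the $T_w$ give a representation of the $0$-Hecke algebra. The simple modules of that algebra have dimension one \cite{Norton}. As $x$ commutes with the $T_w$, we can triangularize $x$ and all the $T_s$ together, and the diagonal entries of each $-T_s$ are then $0$ or $1$. Therefore $(-1)^{\ell(w)}\nu(w)$, modulo $p$, depends only on the set of simple reflections involved in $w$.

For a suitable Coxeter element $w$, the flags counted by $\nu(w)$ are those with members $\gen{v,xv,\dots,x^{i-1}v}$ for a cyclic vector $v$. Their number is prime to $p$ by Lemma~\ref{cyclic}.
\end{proof}

\begin{Lem}\label{adjacent}
Suppose that $n\ge2$, that $0\le a<n$ and that $z$ is a non-scalar semilinear map. Then some subspace $X$ of dimension $a$ or $a+1$ satisfies $\dim(X+zX)=\dim X+1$.
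\end{Lem}

\begin{proof}
Assume not. Then any subspace $X$ of either dimension with $\dim(X+zX)\le\dim X+1$ is invariant. We can choose, one member at a time, a complete flag with $zX_i\le X_{i+1}$ for all $i<n$, and then $X_a$ is invariant. Moreover, if $X<Y$ have dimensions $a$ and $a+1$ and one of them is invariant, then so is the other. The incidence graph on the subspaces of these two dimensions is connected, so all of them are invariant. Hence $z$ fixes every line and is scalar, a contradiction.
\end{proof}

\section{Products of classes of semilinear maps}\label{sec:semi}

In this section $n\ge2$ and $G=\SL(V)$. The maps $x$ and $y$ may have different field automorphisms.

\begin{Thm}\label{typeA}
Suppose that $x$ and $y$ are separable and that $x$ has invariant subspaces of two consecutive dimensions. Then $(x,y)$ covers $G$.
\end{Thm}

\begin{proof}
Let $z\in xyG$ be non-scalar. By Lemma~\ref{adjacent}, after replacing $x$ by a $G$-conjugate, there is an $x$-invariant subspace $X$, of dimension $a$ say, with $\dim(X+zX)=a+1$. Let $Q$ be the group of linear maps which act trivially on $X$ and on $V/X$. Since $x$ is separable, $C_Q(x)=1$ and so $xQ\subseteq x^G$. Put $y_0=x^{-1}z$. If $u\in Q$ and $y_0u\in y^G$, then $z=(xu^{-1})(uy_0)\in x^Gy^G$. It is therefore enough to arrange that $y_0Q$ meets $y^G$.

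\medskip\noindent
(1) \emph{We may assume that no non-zero $y_0$-invariant subspace is contained in $X$, and that no proper $y_0$-invariant subspace contains $X$.}

\medskip
Let $H=X\cap z^{-1}X$. Both $H$ and $zH$ are hyperplanes of $X$. Choose $e\in X\setminus(H\cup zH)$ and a complete flag $0=H_0<\dots<H_{a-1}=H$. For $1\le i<a$, the subspaces $\gen e+H_{i-1}$ and $zH_i$ are distinct. By Lemma~\ref{flags}, we may conjugate $x$ by an element of $G$ which stabilizes $X$ and acts trivially on $V/X$, so as to obtain $x(\gen e+H_{i-1})=zH_i$ for all these $i$. Then $y_0H_i=\gen e+H_{i-1}$.

Let $Z\le X$ be $y_0$-invariant. Then $zZ=xZ\le X$, so $Z\le H$. If $Z\le H_i$ with $i\ge1$, then $Z=y_0Z\le(\gen e+H_{i-1})\cap H=H_{i-1}$. Hence $Z=0$. The same argument in the dual space, applied to the annihilator of $X$, gives the second assertion without changing $x$ on $X$. This proves (1).

\medskip
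We have $\dim(X+y_0X)=a+1$. The dimension of $X\cap y_0^{-1}X\cap\dots\cap y_0^{-i}X$ therefore drops by at most one at each step, so there is $v\ne0$ with $v,y_0v,\dots,y_0^{a-1}v\in X$. By (1), these vectors form a basis of $X$, and $v$ is cyclic for $y_0$. Consequently
$$
  e_i=y_0^{i-1}v\quad(1\le i\le a),\qquad e_{a+j}=y_0^{-j}v\quad(1\le j\le n-a)
$$
is a basis of $V$. Let $U$ be the upper unitriangular group for this basis, and let $\pi$ be the $n$-cycle $(1,2,\dots,a,n,n-1,\dots,a+1)$. Then $y_0e_i=e_{\pi(i)}$ for $i\ne a$. Let $c$ be the monomial map, with the same field automorphism as $y_0$, which agrees with $y_0$ on $e_i$ for $i\ne a$ and sends $e_a$ to the $\gen{e_n}$-component of $y_0e_a$. Thus $y_0\in Uc$.

\medskip\noindent
(2) \emph{The class $y^G$ meets $Uc$.}

\medskip
By Lemma~\ref{cyclic} there is $v'$ with $\Delta_y(v')=\Delta_{y_0}(e_n)$. The linear map $g$ with $gy_0^ie_n=y^iv'$ for $0\le i<n$ then lies in $G$, and $y^g$ agrees with $y_0$ on $e_i$ for $i\ne a$. So $y^gy_0^{-1}$ is an element of $G$ which fixes $e_1,\dots,e_{n-1}$, and hence lies in $U$. This proves (2).

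\medskip\noindent
(3) \emph{For every $u\in U$, the coset $ucQ$ is $U$-conjugate to $cQ$.}

\medskip
Write $U=Q\rtimes U_0$ with $U_0$ block diagonal, and let $u\mapsto\bar u$ be the projection onto $U_0$. Conjugation by $u$ takes $ucQ$ to $c\bar uQ$. Since $\pi$ is increasing on $\{1,\dots,a\}$ and on $\{a+1,\dots,n\}$, we have $cU_0c^{-1}\le U$. Define an endomorphism of $U_0$ by $\varphi(u_0)=\overline{cu_0c^{-1}}$. Then $cu_0Q=(cu_0c^{-1})cQ$ is $U$-conjugate to $c\varphi(u_0)Q$. Now $\varphi$ sends the root subgroup in position $(i,j)$ either to that in position $(\pi(i),\pi(j))$ or to $1$. As some $\pi^k(i)$ with $k<n$ equals $n$, the map $\varphi^n$ is trivial. This proves (3).

\medskip
By (2) and (3), $y_0Q$ is $U$-conjugate to a coset which meets $y^G$, and the proof is complete.
\end{proof}

Graph automorphisms require a version in which two factors are interchanged. Let $\tau$ generate the top group of $\mathrm{\Gamma L}(V)\wr2$.

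\begin{Cor}\label{swap}
Let $x=(x_1,x_2)\tau$ and $y=(y_1,y_2)\tau$. Suppose that $x_1x_2$ and $y_1y_2$ are separable, and that $x_1x_2$ has invariant subspaces of two consecutive dimensions. Then $(x,y)$ covers $G\times G$, with its two obvious factors.
\end{Cor}

\begin{proof}
The $(G\times G)$-class of $x$ consists of the elements $(b,c)\tau$ with $c\in x_2G$ and $bc\in(x_1x_2)^G$, and likewise for $y$. Let $(z_1,z_2)\in x_1y_2G\times x_2y_1G$ with $z_1$ non-scalar, and put $k=z_2^{x_2}$. Since $z_1$ does not centralize $\PSL(V)$, we may replace it by a $G$-conjugate so that $z_1k$ is non-scalar. We have $z_1k\in x_1x_2(y_1y_2)^kG$, so Theorem~\ref{typeA} gives $z_1k=\xi\eta^k$ with $\xi\in(x_1x_2)^G$ and $\eta\in(y_1y_2)^G$. Then
$$
  (z_1,z_2)=(\xi x_2^{-1},\,x_2)\tau\cdot(x_2^{-1}z_2,\,x_2\xi^{-1}z_1)\tau .
$$
The first term is conjugate to $x$, and the second is conjugate to $y$ because $k\xi^{-1}z_1=\eta$.
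\end{proof}

\section{Two applications of character theory}\label{sec:chars}

Let $S$ be a non-abelian finite simple group, $x\in\Aut(S)$ and $\chi\in\Irr(S)$. If $\chi$ is $x$-invariant, we write $\abs{\chi(x)}$ for the absolute value at $x$ of any extension of $\chi$ to $S\gen x$. Otherwise we put $\abs{\chi(x)}=0$. The next lemma is the Frobenius formula adapted to cosets. In it, $\mathbb E$ denotes an average over $S$.

\begin{Lem}\label{frob}
Let $x,y\in\Aut(S)$ and $z\in xyS$.
\begin{enumerate}[\rm(i)]
\item We have $\abs{\chi(x)}^2=\chi(1)\,\mathbb E_a\chi(x^ax^{-1})$ and $\sum_\chi\abs{\chi(x)}^2=\abs{C_S(x)}$.
\item If $\sum_{\chi\ne1}\abs{\chi(x)}\abs{\chi(y)}\abs{\chi(z)}/\chi(1)<1$, then $z\in x^Sy^S$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\rho$ be a unitary representation affording $\chi$. By Schur's Lemma, $\mathbb E_a\rho(x^ax^{-1})$ vanishes unless $\chi$ is $x$-invariant. In that case it equals $\Tr(X)X^{-1}/\chi(1)$, where $X$ is a unitary matrix inducing $x$ on $\rho$. This and the regular character give (i). Similarly, $\mathbb E_{a,b}\,\rho(x^ay^bz^{-1})$ vanishes unless $\chi$ is invariant under $x$ and $y$, and then it equals $\Tr(X)\Tr(Y)Z^{-1}/\chi(1)^2$ for unitary matrices $Y$ and $Z$ inducing $y$ and $z$. So the probability that $x^ay^b=z$ is
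$$
  \frac1{\abs S}\sum_\chi\frac{\Tr(X)\Tr(Y)\overline{\Tr(Z)}}{\chi(1)},
$$
the sum being over the invariant characters. The trivial character contributes $1$ to the sum, and (ii) follows.
\end{proof}

\begin{Cor}\label{smallcent}
Let $k$ be fixed and let $S$ be of Lie type over a sufficiently large field. If $x,y\in\Aut(S)$ have centralizers in $S$ of order at most $k$, then $x^Sy^S\supseteq xyS\setminus\{1\}$.
\end{Cor}

\begin{proof}
By Gluck's Theorem \cite{Gluck}, there is an absolute constant $c$ such that, over $\GF(q)$, we have $\abs{\chi(s)}\le cq^{-1/2}\chi(1)$ for all $\chi\ne1$ and $1\ne s\in S$. For $1\ne z\in\Aut(S)$, Lemma~\ref{frob}(i) gives
$$
  \abs{\chi(z)}^2/\chi(1)^2\le\abs{z^S}^{-1}+cq^{-1/2},
$$
which tends to $0$ as $q$ grows. Also $\sum_\chi\abs{\chi(x)}\abs{\chi(y)}\le k$ by the Cauchy--Schwarz inequality. Now apply Lemma~\ref{frob}(ii).
\end{proof}

For the rest of this section, $E$ is a finite field of odd order and $\sigma$ is an automorphism of $E$ of order $m\le2$ with fixed field $E_0$. For $\delta\in E^\times$, let $C_\delta$ be the set of $\sigma$-semilinear maps $x$ of $E^2$ with determinant $\delta$ and $\Tr(x^m)=0$. We call these maps, and the automorphisms of $\SL_2(E)$ and $\PSL_2(E)$ which they induce, \emph{special}. For $x\in C_\delta$ the characteristic polynomial of $x^m$ is $X^2+\Nm(\delta)$, so $x$ is separable. Notice that $C_\delta=-C_\delta$.

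\begin{Lem}\label{special}
The set $C_\delta$ is a single $\SL_2(E)$-class. If $m=2$, or if $m=1$ and $-\delta$ is a square, then $(x,x)$ covers $\SL_2(E)$ for $x\in C_\delta$.
\end{Lem}

\begin{proof}
The matrix $\left(\begin{smallmatrix}0&-\delta\\1&a\end{smallmatrix}\right)$ gives an element $x$ of $C_\delta$, where $a=0$ if $m=1$ and $aa^\sigma=\delta+\delta^\sigma$ if $m=2$. Put $Y=x^m$ and let $x'\in C_\delta$. Some $\GL_2(E)$-conjugate of $x'$ has $m$th power $Y$. It therefore equals $cx$, where $c\in E[Y]$ has norm $1$ over $E_0[Y]$. By Hilbert's Theorem 90, $x'=x^g$ for some $g\in\GL_2(E)$, and comparing determinants gives $\det g\in E_0$. The centralizer of $x$ in $\GL_2(E)$ is $E_0[Y]^\times$, which the determinant maps onto $E_0^\times$ with kernel of order $q_0\pm1$, where $q_0=\abs{E_0}$. This proves the first assertion.

If $m=1$ and $-\delta$ is a square, then $x$ fixes a line and Theorem~\ref{typeA} applies. Suppose that $m=2$ and let $S=\PSL_2(E)$. The image $C$ of $C_\delta$ in $\Aut(S)$ consists of all the special elements in a coset of order two, so it is invariant under $\PGL_2(E)$. As $\abs C=\abs{C_\delta}/2$, we have $\abs{C_S(x)}=q_0\pm1$. The number of ways of writing $1\ne z\in S$ as a product of two elements of $C$ is constant on the $\PGL_2(E)$-class of $z$. In the Frobenius formula we may therefore replace $\chi(z)/\chi(1)$ by its average over this class. For $\chi\ne1$ the average is $\psi(z)/\psi(1)$ for a non-linear $\psi\in\Irr(\PGL_2(E))$. The character table of $\PGL_2(E)$ gives $\psi(1)\ge q_0^2-1$ and $\abs{\psi(z)}\le2$. By Lemma~\ref{frob}(i), the non-trivial characters contribute at most $2q_0/(q_0^2-1)<1$ in absolute value. Thus $z\in C^2$, and the result lifts to $\SL_2(E)$ because $C_\delta=-C_\delta$.
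\end{proof}

\begin{Lem}\label{lift}
Let $M\cong\SL_2(E)$ or $\PSL_2(E)$ be normal in a group $H$. Suppose that $t,g\in H$ act on $M$ as a $\sigma$-semilinear and a linear map respectively, and that $t^gt\in cM$ with $c\in C_H(M)$. Then there are $x\in tM$ and $g'\in gM$ such that $x$ acts specially on $M$ and $x^{g'}x=c$.
\end{Lem}

\begin{proof}
Choose $x\in tM$ acting specially. The automorphisms induced by $x^g$ and $x^{-1}$ are special and lie in the same coset of $\Inn(M)$. By Lemma~\ref{special} there is $g'\in gM$ such that $x^{g'}x$ centralizes $M$. Then $x^{g'}x\in cZ(M)$. If $x^{g'}x\ne c$, use $C_\delta=-C_\delta$ to find $b\in M$ such that $[x,b]$ is the central involution of $M$, and replace $g'$ by $bg'$.
\end{proof}

\section{Gauss decomposition in almost simple groups}\label{sec:gauss}

From here to the end of Section~\ref{sec:large}, $S=\bG^F/Z(\bG^F)$ is a simple group of Lie type in characteristic $p$. Here $\bG$ is simple and simply connected of rank $r$, with a fixed pinning and maximal torus $\bT$. We write $\Tad$ for the corresponding torus of the adjoint group. Let $\mathcal P$ be the group of abstract automorphisms of $\bG$ generated by the standard $p$-power map and the graph morphisms, including the exceptional ones in types $B_2$, $F_4$ and $G_2$. We take $F\in\mathcal P$.

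Let $B=UT$ and $U^-T$ be the standard opposite Borel subgroups of $S$, and let $s_i$, for $i\in I$, be the simple reflections of its $BN$-pair. The set of $i$ such that $s_i$ occurs in a reduced word for $w$ is denoted by $\supp(w)$. By \cite[Section 2.5]{GLS},
$$
  \Aut(S)=S\hT,\qquad S\cap\hT=T,\qquad \hT=\Tad^F\rtimes\Phi,
$$
where $\Phi$ is induced by $C_{\mathcal P}(F)$. The group $\hT$ normalizes $U$ and $U^-$ and permutes $I$.

For $i\in I$, let $U_i$ and $U_i^-$ be the simple root subgroup and its opposite. Put $M_i=\gen{U_i,U_i^-}$ and $T_i=T\cap M_i$, so that $T=\prod_iT_i$. For $J\subseteq I$, let $L_J=\gen{M_i\mid i\in J}$, and let $Q_J$ and $Q_J^-$ be the unipotent radicals of the corresponding opposite parabolic subgroups. The \emph{factors} of $L_J$ are the groups $L_{J'}$ for the connected components $J'$ of $J$.

\begin{Lem}\label{rankone}
If $n\in M_i$ represents $s_i$ and $h\in T_i$, then $U_inU_i$ meets $U_i^-h$.
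\end{Lem}

\begin{proof}
Replacing $n$ by $nh^{-1}$, we may assume that $h=1$. Suppose first that $M_i$ is a central quotient of $\SL_2$ or $\SU_3$. In these matrix groups the double coset $U_inU_i$ is determined by the non-zero bottom left entry of its members, and every non-zero field element occurs in this position in $U_i^-$.

Otherwise $M_i$ is of type ${}^2B_2$ or ${}^2G_2$, and $T_i$ is cyclic and inverted by $n$. The representatives with the required property form a non-empty set which is closed under inversion and $T_i$-conjugation. If the lemma fails, this set is a single coset $n'T_i^2$, where the subgroup $T_i^2$ of squares has index $2$. Then $U_iT_i^2\cup U_in'T_i^2U_i$ is a proper subgroup of $M_i$ containing $U_i$ and $U_i^-$, which is absurd.
\end{proof}

The next proof uses a maximal displacement argument of a kind familiar from the theory of buildings; compare \cite{AB}.

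\begin{Lem}\label{support}
Let $\beta\in\hT$ and $1\ne z\in S\beta$. Then $z^S$ meets $BwB\beta$ for some $w$ such that $\supp(w)$ meets every $\beta$-orbit on $I$.
\end{Lem}

\begin{proof}
Choose $w$ of maximal length such that $z^S$ meets $BwB\beta$. Since $\Aut(S)$ acts faithfully on the Borel subgroups of $S$, we have $w\ne1$. Let $J$ be the union of the $\beta$-orbits which meet $\supp(w)$, and suppose that $J\ne I$. There are adjacent nodes $i\notin J$ and $j\in J$. Applying a power of $\beta$, we may assume that $j\in\supp(w)$. Write $\beta s_i\beta^{-1}=s_{i'}$, so that $i'\notin J$.

The class $z^S$ meets $wB\beta$ and hence, on conjugating by $s_i$, it meets $s_iwBs_{i'}\beta$. By maximality, $\ell(s_iws_{i'})\ne\ell(w)+2$. As $s_iw$ and $ws_{i'}$ are both longer than $w$, this forces $s_iw=ws_{i'}$. Thus $w$ maps the simple root $\gamma_{i'}$ of the reflection representation to $\gamma_i$. Since $\supp(w)\subseteq J$, we get $i'=i$, and $w$ fixes $\gamma_i$. But $-\gamma_i$ is dominant for $\gen{s_k\mid k\in J}$, so its stabilizer in this group is generated by the $s_k$ which fix it. This contradicts $j\in\supp(w)$.
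\end{proof}

\begin{Thm}\label{gauss}
Suppose that $\beta\in\hT$ stabilizes $J\subseteq I$ and that $1\ne z\in S\beta$. Then $z^S$ meets $Q_J^-yQ_J$ for some $y\in L_J\beta$ which centralizes no factor of $L_J$.
\end{Thm}

\begin{proof}
Take $w$ from Lemma~\ref{support}, a reduced word $s_{i_1}\cdots s_{i_l}$ for $w$, and representatives $n_k\in M_{i_k}$. We may assume that $z\in Un_1\cdots n_lt\beta U$ with $t\in T$. For any choice of elements $g_k\in U_{i_k}n_kU_{i_k}$, the product $g=g_1\cdots g_l$ lies in $Un_1\cdots n_lU$. Hence $z$ is $U$-conjugate to $gt\beta u$ for some $u\in U$.

The group $T/[T,\beta]$ is generated by the images of the $T_{i_k}$. So we can choose $h_k\in T_{i_k}$, for those $k$ with $i_k\notin J$, such that
$$
  \Bigl(\prod h_k\Bigr)t\beta\in L_J\beta^h\quad\text{for some }h\in T.
$$
For these $k$, Lemma~\ref{rankone} allows us to take $g_k\in U_{i_k}^-h_k\subseteq Q_J^-h_k$. Then $g\in Q_J^-g'$, where $g'\in L_JT$ is obtained from $g_1\cdots g_l$ by replacing each of these $g_k$ by $h_k$.

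Choose the remaining $g_k$ in increasing order of $k$. Let $J'$ be a component of $J$ and put $U'=U\cap L_{J'}$. The group $U'$ is normalized by $T$ and by the other factors of $L_J$. If $k$ is the last index with $i_k\in J'$, then $g_kU'g_k^{-1}$ takes $\abs{U_{i_k}}\ge2$ different values as $g_k$ varies. We may therefore choose $g_k$ so that $g'$ does not normalize $U'$. We do this for every component which meets $\supp(w)$.

Write $u=u_1u_2$ with $u_1\in U\cap L_J$ and $u_2\in Q_J$, and put $y=g't\beta u_1\in L_J\beta^h$. Then $z^S$ meets $Q_J^-yQ_J$. If $\beta$ fixes every node of a component $J'$, then $J'\subseteq\supp(w)$ and $y$ does not normalize $U'$. Otherwise $y$ either moves $L_{J'}$ or permutes its classes of parabolic subgroups non-trivially. So $y$ centralizes no factor, and conjugating by $h^{-1}$ finishes the proof.
\end{proof}

\begin{Cor}\label{levi}
Let $J\subseteq I$ and let $x,y\in L_J\hT_J$, where $\hT_J$ is the stabilizer of $J$ in $\hT$. If $(x,y)$ covers $L_J$ and $C_{Q_J^-}(x)=C_{Q_J}(y)=1$, then $x^Sy^S\supseteq xyS\setminus\{1\}$.
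\end{Cor}

\begin{proof}
By Theorem~\ref{gauss}, each non-trivial element of $xyS$ has a conjugate in $Q_J^-x'y'Q_J$ with $x'\in x^{L_J}$ and $y'\in y^{L_J}$. By Lemma~\ref{fpf}, $Q_J^-x'\subseteq x^S$ and $y'Q_J\subseteq y^S$.
\end{proof}

\section{Real elements in cosets of order two}\label{sec:real}

Suppose that $\alpha\in\Aut(S)$ and $\alpha^2\in S$. Write $\alpha S=d\theta S$ with $d\in\Tad^F$ and $\theta\in\Phi$, and put $\theta(h)=\theta h\theta^{-1}$. Then $\theta^2=1$ and $d\,\theta(d)\in T$.

Let $\iota$ be the graph automorphism, possibly trivial, which induces $-w_0$ on the roots, where $w_0$ is the longest element of the Weyl group of $\bG$. The Tits representative $n_0$ of $w_0$ does not depend on the choice of a reduced word \cite{Tits}, so it is fixed by $\mathcal P$. We regard it as an element of $S$ which commutes with $\Phi$. For $c\in\Tad^F$ we have $c^{n_0}=\iota(c)^{-1}$, and in particular $c\,\iota(c)\in T$. If $t=d\theta$ and $g=n_0h$ with $h\in T$, then
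\begin{equation}\label{eq:klein}
  t^gt=\iota(d)^{-1}\theta(d)\cdot h^{-1}\theta(h).
\end{equation}

Let $\omega_i$ be the fundamental weights of $\bG$. Define $J_0$ to be the set of nodes $i$ of the Dynkin diagram such that $\iota$ fixes $i$ and $\omega_i$ is not in the root lattice. This set is empty except in the following cases.
\begin{center}
\begin{tabular}{l|l}
Type of $\bG$ & $J_0$\\ \hline
$A_{2k-1}$ & $k$\\
$B_r$ & $r$\\
$C_r$ & the odd $i\le r$\\
$D_r$ & the odd $i\le r-2$, and also $r-1$ and $r$ if $r$ is even\\
$E_7$ & $2,5,7$
\end{tabular}
\end{center}
No two nodes of $J_0$ are adjacent. For $p$ odd, $J_0$ is stable under $\mathcal P$, and we also view it as a subset of $I$.

\begin{Prop}\label{real}
There exist $t\in\hT\cap\alpha S$ and $g\in n_0T$ for which one of the following holds.
\begin{enumerate}[\rm(a)]
\item $t^gt=1$.
\item The prime $p$ is odd, $J_0\ne\emptyset$ and $t^gt\in L_{J_0}$. Each factor of $L_{J_0}$ is a group $\SL_2(E)$ or $\PSL_2(E)$ normalized by $t$ and $g$. On it, $g$ acts as a linear map, and $t$ acts either as a semilinear map with field automorphism of order $2$, or as a linear map of determinant $\delta$ with $-\delta$ a square.
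\end{enumerate}
\end{Prop}

\begin{proof}
Let $D=\Tad^F/T$. If $dT=c^{-1}\theta(c)T$ for some $c\in\Tad^F$, then (a) holds with $t=\theta^c$ and $g=n_0^c$. Since $\theta$ inverts $dT$, this applies if $\abs D$ is odd, and also if $D$ is a four-group on which $\theta$ acts non-trivially. If $\theta$ is induced by $\iota$, then (a) holds by \eqref{eq:klein} with $h=1$.

Assume that we are in none of these cases. Then $d\notin T$, the group $S$ is defined over $\GF(q)$ with $q$ odd, $\bG$ appears in the table and $S$ is not of type ${}^3D_4$. Moreover, $\theta$ normalizes each factor of $L_{J_0}$. The factors are of type $A_1(q)$, except that in ${}^2D_r(q)$ with $r$ even the last two nodes give a factor of type $A_1(q^2)$. Every element of $n_0T$ acts linearly on each factor.

For each $\iota$-orbit $O$ of nodes outside $J_0$, the weight $\sum_{i\in O}\omega_i$ lies in the root lattice. This holds by definition if $\abs O=1$, and otherwise because the sum is $\omega_i-w_0\omega_i$. These weights define an $F$-equivariant surjection $\psi$ from $\bT$ to a torus, and $\psi$ factors through $\Tad$. Using the $\omega_i$ as coordinates on $\bT$, we see that
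$$
  \ker\psi=\bT_0\times\bT_-,
$$
where $\bT_0$ is generated by the coroots in $J_0$ and $\bT_-$ is the image of $h\mapsto h\,\iota(h)^{-1}$. Both this last map and $\psi$ have connected kernel. By the Lang--Steinberg Theorem, each of them maps $\bT^F$ onto the $F$-fixed points of its image.

We may therefore change $d$ within $dT$ so that $\psi(d)=1$. The element $e=\iota(d)^{-1}\theta(d)$ lies in $T$ and is killed by $\psi$. Hence $e\in L_{J_0}h\,\iota(h)^{-1}$ for some $h\in T$. Replace $d$ by $dh^{-1}$, and take $t=d\theta$ and $g=n_0h$. By \eqref{eq:klein},
$$
  t^gt=e\,\iota(h)h^{-1}\in L_{J_0}.
$$

If $\theta$ involves a non-trivial automorphism of $\GF(q)$, then $S$ is untwisted and (b) holds. Otherwise $\theta$ is induced by a graph automorphism different from $\iota$. So either $\theta=1$ and $\bG$ has type $A_r$ or $D_r$ with $r$ odd, or $\theta\ne1$ and $S={}^2D_r(q)$ with $r$ even. In the second case $\theta$ induces the involutory field automorphism on the factor $A_1(q^2)$. In both cases $\theta$ centralizes the factors $A_1(q)$, the group $D$ is cyclic, and $dT$ is its unique involution.

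Let $\nu$ be a non-square in $\GF(q)$. For each node $i$ giving a factor $A_1(q)$, put $c_i=\omega_i^\vee(\nu)\in\Tad^F$, where $\omega_i^\vee$ is the fundamental coweight. Then $c_i$ is fixed by $\theta$ and $\iota$, and $c_i^2=c_i\,\iota(c_i)\in T$. If some $c_i$ is not in $T$, then $c_iT=dT$, and (a) holds for $c_i\theta$ and $n_0$. Suppose that all the $c_i$ lie in $T$. Multiplying $d$ by $c_i$ changes neither $tS$ nor $t^gt$. It multiplies the determinant of $t$ on the $i$th factor by $\nu$ and does not affect the other factors. So we can arrange that (b) holds.
\end{proof}

\section{Lie-type groups of bounded rank}\label{sec:bounded}

In this section the rank $r$ is fixed. Each $\varphi\in\Tad\mathcal P$ acts on $X(\bT)\otimes\mathbb R$ as an isometry multiplied by a positive scalar $\|\varphi\|$, which is an integral power of $p^{1/2}$. Put $q=\|F\|$. Given $\alpha\in\Aut(S)$, choose $\beta\in\hT\cap\alpha S$ and regard it as an element of $\Tad\mathcal P$ commuting with $F$. Let $q_0>1$ generate the cyclic group $\gen{\|\beta\|,q}$.

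Let $\Lambda$ be the free abelian group on two symbols $\beta$ and $F$, acting on $\bG$ in the obvious way. It has a basis $\varphi_1,\varphi_2$ with $\|\varphi_1\|=q_0$ and $\|\varphi_2\|=1$. Thus $\varphi_1$ acts as a Steinberg endomorphism, and $\varphi_2$ acts as an element of $\Tad$ multiplied by a graph automorphism $\tau$ with $\tau^6=1$.

\begin{Lem}\label{regular}
If $q_0$ is sufficiently large in terms of $r$, then some $x\in T\beta$ satisfies $C_U(x)=C_{U^-}(x)=1$.
\end{Lem}

\begin{proof}
For $h\in\bT^{\varphi_1}$, the element $(h\varphi_2)^6$ acts on the root subgroup of a root $\gamma$ by a scalar $c_\gamma\chi_\gamma(h)$. Here $c_\gamma$ is independent of $h$, and $\chi_\gamma=\sum_{i=0}^5\tau^i\gamma\ne0$. If $j\chi_\gamma$ is trivial on $\bT^{\varphi_1}$, then it lies in $(\varphi_1-1)X(\bT)$. The non-zero vectors of this lattice are at least $q_0-1$ times as long as the shortest non-zero vector of $X(\bT)$. Hence the order of $\chi_\gamma$ on $\bT^{\varphi_1}$ tends to infinity with $q_0$. Once all these orders exceed the number of roots, we can choose $h$ with $c_\gamma\chi_\gamma(h)\ne1$ for every $\gamma$. Then $h\varphi_2$ has no non-trivial fixed point on either of the two standard maximal unipotent subgroups of $\bG$.

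The abelian group $\gen{\varphi_1,h\varphi_2}$ is a complement to $\bT$ in $\bT\rtimes\Lambda$. By the Lang--Steinberg Theorem, some $\bT$-conjugate of it contains $F$. This conjugate is $\gen{F,h'\beta}$ for some $h'\in\bT$, and $h'\in\bT^F$ because the group is abelian. The image $x$ of $h'\beta$ in $\Aut(S)$ is as required.
\end{proof}

\begin{Prop}\label{boundedB}
The conclusion of Theorem~\ref{B} holds if $q$ is sufficiently large in terms of $r$.
\end{Prop}

\begin{proof}
Suppose that Lemma~\ref{regular} applies, and take $x$ from it. Each $\Aut(S)$-conjugate of $x^{\pm1}$ is $S$-conjugate to a $\hT$-conjugate $y$ of $x^{\pm1}$, and then $C_U(y)=1$. So we may use Corollary~\ref{levi} with $J=\emptyset$. Otherwise $q_0$ is bounded, and hence so is
$$
  \abs{C_S(\beta)}\le\abs{C_{\bG^F}(\beta)}\le\abs{\bG^{\varphi_1}}.
$$
In this case take $x=\beta$ and apply Corollary~\ref{smallcent}.
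\end{proof}

\begin{Prop}\label{boundedA}
If $\alpha^2\in S$ and $q$ is sufficiently large in terms of $r$, then $(x^S)^2=S$ for some $x\in\alpha S$.
\end{Prop}

\begin{proof}
We use the notation of Section~\ref{sec:real}. Suppose first that $\mathcal P$ contains an exceptional graph morphism. Then $\iota=1$ and $\Tad^F=T$, so \eqref{eq:klein} with $h=d^{-1}$ shows that every element of $T\theta$ is real. As $\theta^2=1$, we have $q_0\ge q^{1/2}$. The result follows from Lemma~\ref{regular} and Corollary~\ref{levi}.

In the other cases, take $t$ and $g$ from Proposition~\ref{real}. Put $J=\emptyset$ in case (a) and $J=J_0$ in case (b). Applying Lemma~\ref{lift} to each factor of $L_J$ in turn, we obtain $x_0\in tL_J$ which acts specially on every factor and is inverted by some $g'\in gL_J$. By Lemma~\ref{special}, $(x_0,x_0)$ covers $L_J$.

Let $\eta$ be the sum of the positive coroots of $\bG$ outside the subsystem spanned by $J$. It is orthogonal to exactly those roots which lie in this subsystem, and it is fixed by the graph automorphisms. Let $a$ be a non-zero element of the subfield of $\GF(q)$ fixed by the field part of $\theta$. There are at least $q^{1/2}-1$ choices for $a$. The element $\eta(a)\in T$ commutes with $L_J$ and $t$, and is inverted by $g'$. Hence $x=x_0\eta(a)$ is real and $(x,x)$ covers $L_J$.

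The element $x_0^2\in L_JT$ acts on each factor with order at most $2$, so it is semisimple. A preimage lies in a maximal torus of the Levi subgroup $\mathbf L$ of $\bG$ given by $J$, and this torus contains the image of $\eta$. For each root $\gamma$ of this torus which is not a root of $\mathbf L$,
$$
  \gamma(x^2)=\gamma(x_0^2)\,a^{2\gen{\gamma,\eta}},
$$
where the exponent is non-zero and bounded in terms of $r$. For large $q$ we can choose $a$ so that none of these values is $1$. Then $C_{Q_J}(x)=C_{Q_J^-}(x)=1$, and Corollary~\ref{levi} gives $(x^S)^2\supseteq S\setminus\{1\}$. As $x$ is real, $(x^S)^2=S$.
\end{proof}

\section{Classical groups of large rank}\label{sec:large}

Now suppose that $S$ is a classical group over $\GF(q)$ of rank $r\ge130$. We regard $B_r(q)$ as $C_r(q)$ when $q$ is even. Let $V$ be the natural module, defined over $E=\GF(q)$ in the symplectic and orthogonal cases and over $E=\GF(q^2)$ in the unitary case. We treat $\SL_{r+1}(q)$ as the special unitary group of a free module $V$ over $E=\GF(q)\times\GF(q)$, with the involution which swaps the two components. Thus $V$ is the sum of the usual module and its dual. In this case dimensions are ranks over $E$, and statements about eigenvalues refer to each component separately. The involution of $E$ is written $a\mapsto\bar a$, and is trivial in the symplectic and orthogonal cases.

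Let $\Omega(V)$ be $\SU(V)$, $\Sp(V)$ or the derived orthogonal group, as appropriate. Every automorphism of $S$ is induced by a semisimilarity of $V$ \cite[Chapter 2]{KL}; the graph automorphisms of linear groups correspond to those whose automorphism of $E$ swaps the components. We use the same letter for a semisimilarity and for the automorphism it induces.

Let $e_i,f_i$ be the standard hyperbolic pairs. We shall use decompositions
$$
  V=(W\oplus W')\perp V_0,\qquad W=X_1\oplus\dots\oplus X_s,\qquad W'=X_1'\oplus\dots\oplus X_s',
$$
in which $X_j$ is spanned by the $j$th run of $b$ consecutive vectors $e_i$, and $X_j'$ by the corresponding $f_i$. There are two variants, matching the two cases of Proposition~\ref{real}. The table gives $(b,\dim V_0)$, with any choice being settled by the parity of $r$.
\begin{center}
\begin{tabular}{c|cccc}
 & $A_r$ & $B_r$ & $C_r$ & $D_r$\\ \hline
(a) & $(1,0)$ or $(1,1)$ & $(1,1)$ & $(1,0)$ & $(1,2)$\\
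(b) & $(1,2)$ & $(1,3)$ & $(2,0)$ or $(2,2)$ & $(2,2)$ or $(2,4)$
\end{tabular}
\end{center}
In all cases $s\ge64$. The group $\hT$ preserves $V_0$ and each $X_j$ and $X_j'$, while $n_0$ interchanges $X_j$ and $X_j'$. We call the $X_j\oplus X_j'$ \emph{blocks}, and identify them with one another by means of their bases.

Let $\GL(W)$ act by isometries on $W\oplus W'$ and trivially on $V_0$. Put $M_0=\Omega(V_0)$ in variant (b), unless $V_0$ is an orthogonal plane, and put $M_0=1$ in all other cases. The stabilizers of $W$ and $W'$ are the opposite parabolic subgroups given by a $\hT$-stable set $J\subseteq I$, and $L_J$ is the image of $\SL(W)\times M_0$. In variant (b), $L_{J_0}$ is the image of $\prod_j\SL(X_j)\times M_0$.

Write $s$ as a sum of distinct odd numbers $n_i\ge5$ such that
$$
  n_1=5,\qquad n_2=7,\qquad n_3=11,\qquad\gcd(n_4,n_5)=1.
$$
To do so, note that $s-23$ is $2u$ or $2u+9$ for some $u\ge16$. Take $n_4$ and $n_5$ to be $u\pm1$ or $u\pm2$, whichever are odd, and take $n_6=9$ if necessary. Divide the blocks into \emph{batches} of sizes $n_i$. The part of $W$ in the $i$th batch is then $X_1\otimes E^{n_i}$. A semisimilarity is \emph{uniform} if it preserves every block and acts in the same way on all blocks of each batch.

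Fix $\alpha\in\Aut(S)$. Let $\sigma$ be the associated automorphism of $E$, and let $m$ be its order. The fixed ring $E_0$ is a field $\GF(p^e)$ or a product of two copies of this field, and $E$ is free of rank $m$ over $E_0$. Let $e'$ be the odd part of $e$ and put $\mathbb F=\GF(p^{e'})$, embedded diagonally if $E$ is not a field. Since $e'$ is odd, $\mathbb F$ is fixed pointwise by $\sigma$ and by the involution of $E$.

By Zsigmondy's Theorem there is a prime $\ell_i$ modulo which $p$ has order $e'n_i$. The $\ell_i$ are odd and distinct, and none of them divides $p^{ej}-1$ for $1\le j\le4$. Choose $h_i\in\SL_{n_i}(\mathbb F)$ of order $\ell_i$. Its $n_i$ eigenvalues are distinct. As $p$ has odd order modulo $\ell_i$, none of them is an eigenvalue of $h_i^{-1}$. The same is true with $h_i^2$ in place of $h_i$.

\begin{Lem}\label{generic}
Let $x_0\in\alpha S$ be uniform, preserve $W$ and $W'$, and be separable on each $X_j$. If $b=2$, assume also that $x_0$ fixes a line of each $X_j$ in the first three batches. Let $k\in\SL(W)$ act on the $i$th batch as $1\otimes k_i$, where $k_ik_i^\sigma\cdots k_i^{\sigma^{m-1}}$ is conjugate in $\GL_{n_i}(E)$ to $h_i$ or $h_i^2$. Put $x=kx_0$ and let $y$ be a $\hT$-conjugate of $x^{\pm1}$. Then $(x,y)$ covers $\SL(W)$, and $C_{Q_J^-}(x)=C_{Q_J}(y)=1$.
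\end{Lem}

\begin{proof}
On each of $X_j$, $X_j'$ and $V_0$, the characteristic polynomial of $x_0^m$ has degree at most $4$ and coefficients in $E_0$. So the eigenvalues of $x_0^m$ have order prime to every $\ell_i$. On the part of $W$ in the $i$th batch, the eigenvalues of $x^m$ are the products $c\xi$, where $c$ is an eigenvalue of $x_0^m$ on one $X_j$ in that batch and $\xi$ is an eigenvalue of $h_i$ or of $h_i^2$, as the case may be. On the corresponding part of $W'$ they have the form $c'\xi^{-1}$, with $c'$ an eigenvalue of $x_0^m$.

It follows that $x^m$ has distinct eigenvalues on $W$, and that its sets of eigenvalues on $W$, $W'$ and $V_0$ are pairwise disjoint. The same holds for $y^m$. An element of $Q_J$ or $Q_J^-$ which commutes with $x$ or $y$ must therefore preserve these three summands, and so is trivial.

On $W$, the map $x$ has invariant summands of dimensions $n_3=11$ and $n_1+n_2=12$. If $E$ is a field, Theorem~\ref{typeA} shows that $(x,y)$ covers $\SL(W)$. Otherwise $\SL(W)$ has two factors. If $\sigma$ preserves the components of $E$, we apply Theorem~\ref{typeA} to each factor, and if $\sigma$ swaps them we apply Corollary~\ref{swap}.
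\end{proof}

\begin{Prop}\label{largeB}
The conclusion of Theorem~\ref{B} holds for $S$.
\end{Prop}

\begin{proof}
Use variant (a). An element of $\hT\cap\alpha S$ multiplies each basis vector of $W$ by a unit of $E$. Since $\gcd(n_4,n_5)=1$, we can multiply it by a diagonal element of $\SL(W)$ to obtain a uniform element $x_0$.

By the surjectivity of the norm from $E[h_i]$ to $E_0[h_i]$, there is $k_i\in E[h_i]$ with $k_ik_i^\sigma\cdots k_i^{\sigma^{m-1}}=h_i$. Its determinant has norm $1$. By Hilbert's Theorem 90, we can replace $k_i$ by $c^{-1}k_ic^\sigma$ for a suitable $c\in\GL_{n_i}(E)$ so that $\det k_i=1$. This replaces the product $h_i$ by $h_i^c$. Now Lemma~\ref{generic} and Corollary~\ref{levi} give the result, since $\Aut(S)=\hT S$.
\end{proof}

\begin{Prop}\label{largeA}
If $\alpha^2\in S$, then $(x^S)^2=S$ for some $x\in\alpha S$.
\end{Prop}

\begin{proof}
Here $m\le2$. Take $t$ and $g$ from Proposition~\ref{real} and use the corresponding variant of the decomposition. Lift $t$ to a semisimilarity and $g$ to an element of $\Omega(V)$. For some scalar $\lambda$ we have
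\begin{equation}\label{eq:mod}
  t^gt\in\lambda\Bigl(\prod_j\SL(X_j)\times M_0\Bigr).
\end{equation}

We first make $t$ and $g$ uniform. Let $t_1$ and $g_1$ be their restrictions to the first block. Their restrictions to the $j$th block are $A_jt_1$ and $g_1G_j$ with $A_j,G_j\in\GL(X_1)$. For $A,G\in\GL(X_1)$, with determinants $\delta$ and $\gamma$, we have
$$
  (At_1)^{g_1G}(At_1)=Z\,t_1^{g_1}t_1,\qquad Z\in\GL(X_1),\quad\det Z=(\gamma\delta)^\sigma/(\gamma\bar\delta).
$$
So \eqref{eq:mod} holds on the $j$th block precisely when $(\det A_j,\det G_j)$ lies in the abelian group
$$
  R=\{(\delta,\gamma)\in E^\times\times E^\times\mid(\gamma\delta)^\sigma=\gamma\bar\delta\}.
$$
If we replace the pairs $(A_j,G_j)$ by others whose determinants lie in $R$ and have the same product, then $t$ and $g$ are multiplied by elements of $\SL(W)$, and \eqref{eq:mod} still holds. Since $\gcd(n_4,n_5)=1$, we can in this way make $t$ and $g$ uniform, using any elements of $R$ we please on the first three batches. If $b=2$, then $R$ contains all pairs $(\delta,\delta^{-1})$. In that case we arrange that, in the first three batches, the determinant of $t$ on $X_j$ has norm $-1$.

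Next apply Lemma~\ref{lift} to the factors of $M_0$ and, if $b=2$, to the groups $\SL(X_j)$, making the same choices throughout each batch. We obtain uniform elements $x_0\in\alpha S$ and $g'\in\Omega(V)$ with
$$
  x_0^{g'}=\lambda x_0^{-1}.
$$
The previous paragraph did not change $t$ on $V_0$, so $(x_0,x_0)$ covers $M_0$ by Proposition~\ref{real} and Lemma~\ref{special}. If $b=2$, then $x_0$ is special, and hence separable, on each $X_j$. In the first three batches, $x_0^m$ then has eigenvalues $1$ and $-1$ on $X_j$, and its eigenspaces are $x_0$-invariant lines. Thus $x_0$ satisfies the hypotheses of Lemma~\ref{generic}.

Finally, let $H=\prod_i(1\otimes\SL_{n_i}(\mathbb F))\le\SL(W)$, let $k\in H$ have components $h_i$, and put $x=kx_0$. Lemma~\ref{generic} and Corollary~\ref{levi} give $(x^S)^2\supseteq S\setminus\{1\}$. As $x_0$ and $g'$ are uniform, $x_0$ centralizes $H$ and $g'$ acts on $H$ by inverse transposition. The centralizer of $h_i$ in $\GL_{n_i}(\mathbb F)$ is a Singer cycle and so contains elements of every determinant. Hence $h_i$ is conjugate to its transpose in $\SL_{n_i}(\mathbb F)$, and there is $c\in H$ with $k^{g'c}=k^{-1}$. Then $x^{g'c}=\lambda x^{-1}$. So $x$ is real, and $(x^S)^2=S$.
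\end{proof}

\section{The proofs of Theorems~\ref{A} and~\ref{B} and their corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
We may ignore any finite set of groups, and in particular the sporadic groups and the Tits group.

Let $S=\Alt(n)$ with $n\ge12$. Bertram \cite{Bertram} proved that every even permutation is a product of two $l$-cycles if $\lfloor3n/4\rfloor\le l\le n$. Choose $l\in\{n-3,n-2\}$ so that the $l$-cycles lie in $\alpha S$. They form a single $S$-class, which is closed under inversion and invariant under $\Aut(S)$. So both theorems hold for $S$.

For groups of Lie type, Propositions~\ref{largeB} and~\ref{largeA} apply whenever the rank is at least $130$. Propositions~\ref{boundedB} and~\ref{boundedA} apply to all but finitely many groups of smaller rank. This proves Theorem~\ref{B}, and also Theorem~\ref{A} when $\alpha^2\in S$. If $\alpha^2\notin S$, then $1\notin\alpha^2S$, and Theorem~\ref{A} follows from Theorem~\ref{B} with $y=x$.
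\end{proof}

\begin{proof}[Proof of Corollary~\ref{Ore}]
Let $z\in[\alpha,\beta]S$, and suppose first that $z\ne1$. Take $x\in\alpha^{-1}S$ from Theorem~\ref{B} and put $y=(x^{-1})^\beta$. Then $xyS=[\alpha,\beta]S$, so $z=x^uy^v$ with $u,v\in S$. Thus $z=[a,b]$ for $a=(x^{-1})^u$ and $b=u^{-1}\beta v$.

If $z=1$, then $G=S\gen{\alpha,\beta}$ is almost simple and $G/S$ is abelian. Costantini, Lucchini and Nemmi \cite[Theorem 2]{CLN} proved that any such group has an abelian subgroup $A$ with $G=AS$. Take $a\in A\cap\alpha S$ and $b\in A\cap\beta S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{anabelian}]
We prove a stronger statement. Let $N$ be a normal subgroup of a finite group $G$, with all composition factors of $N$ non-abelian of order greater than $n_0$, and let $a,b\in G$. We claim that every element of $[a,b]N$ is the commutator of an element of $aN$ and an element of $bN$. We may assume that $G=N\gen{a,b}$. If $1<K<N$ with $K$ normal in $G$, the claim follows by induction, applied first to $N/K$ and then to $K$. So we may also assume that $N=S_1\times\dots\times S_n$, where $\gen{a,b}$ permutes the simple groups $S_i$ transitively.

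Let $\Gamma$ be the free group on $u$ and $v$, acting on $N$ through $a$ and $b$, and put $c=[u,v]$. The $N$-classes of pairs in $aN\times bN$ correspond to the elements of $H^1(\Gamma,N)$, and the $N$-classes in $[a,b]N$ to those of $H^1(\gen c,N)$. We have to show that restriction from the first set to the second is surjective.

View $\Gamma$ as the fundamental group of a torus with one hole, whose boundary is $c$. The stabilizer $\Gamma_1$ of $S_1$ is the fundamental group of a connected $n$-fold cover. This cover has Euler characteristic $-n$ and $k\le n$ boundary components, so its genus $g$ is at least $1$. Hence
$$
  \Gamma_1=\gen{u_1,v_1,\dots,u_g,v_g,c_1,\dots,c_k\mid[u_1,v_1]\cdots[u_g,v_g]=c_1\cdots c_k},
$$
where the $c_j$ are boundary loops, one for each orbit of $c$ on the $S_i$. The non-abelian form of Shapiro's Lemma \cite[I.5.8]{Serre}, applied to $\Gamma$ and to each orbit of $\gen c$, identifies our restriction map with
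$$
  H^1(\Gamma_1,S_1)\longrightarrow\prod_{j=1}^kH^1(\gen{c_j},S_1).
$$
As $Z(S_1)=1$, cocycles on $\Gamma_1$ correspond to homomorphisms $\Gamma_1\to\Aut(S_1)$ which agree modulo $S_1$ with the given action. Assign images to the $c_j$, and to the $u_i$ and $v_i$ with $i\ge2$, arbitrarily within their prescribed cosets of $S_1$. By Corollary~\ref{Ore}, we can choose images of $u_1$ and $v_1$ in their cosets so that the defining relation holds. The restriction map is therefore surjective, and taking $N=G$ proves the corollary.
\end{proof}

\end{document}
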